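\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mthm*}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\mP}{\mathbb{P}}
\numberwithin{equation}{section}

\title{On supported deformations and the Albanese map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rizzi and Zucconi gave a criterion for the general fibers of a fibration to be birational when the Kodaira-Spencer class is supported on a non movable divisor. We give a short proof which uses neither the Castelnuovo-de Franchis theorem nor the Kobayashi-Ochiai extension theorem.
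\end{abstract}
\maketitle

\section{Introduction}
If the Kodaira-Spencer class of a fibration $f\colon X\to B$ over a curve is generically zero, then a coordinate vector field on the base lifts near a general fiber, and its flow identifies the nearby fibers; see \cite{KS}. In \cite{RZ}, Rizzi and Zucconi proved a birational counterpart of this fact, related to the Volumetric Theorem of \cite{PZ}. The purpose of this note is to simplify its proof.

Let $\sD$ be an effective horizontal divisor on $X$, with restriction $D_b$ to the fiber $X_b$. The Kodaira-Spencer class $\xi_b\in H^1(X_b,T_{X_b})$ is \emph{supported on} $D_b$ if its image in $H^1(X_b,T_{X_b}(D_b))$ is zero, and $D_b$ is \emph{non movable} if $h^0(X_b,\sO_{X_b}(D_b))=1$. Suppose that both conditions hold for general $b$, and that $U=\langle\eta_1,\dots,\eta_{k+1}\rangle$ is a volume detecting space of relative $1$-forms; see Definition \ref{volume}. Over a Zariski open subset of $B$, the $\eta_i$ then have unique closed liftings $s_i$ with $s_1\wedge\dots\wedge s_{k+1}=0$; we reprove this in Proposition \ref{forms}. Let $\sF$ be the foliation given by their common kernel.

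\begin{mthm*}[{\cite[Theorem 5.9]{RZ}}]
Consider a semistable fibration $f\colon X\to B$ whose general fiber is of general type, a volume detecting subspace $U$ and an effective horizontal divisor $\sD$. Suppose that, for general $b\in B$, the divisor $D_b$ is non movable and supports $\xi_b$, and that $\sF$ leaves $\sD$ invariant. Then any two general fibers of $f$ are birational.
\end{mthm*}

See Theorem \ref{main}. In \cite{RZ} the divisor $\sD$ is also required to lie in the common zeroes of the forms in $\bigwedge^kU$; we do not need this.

The original proof lifts $\frac{\partial}{\partial t}$ to a vector field $v$ with poles on $\sD$. It then shows that $\sF$ is algebraically integrable and that the $s_i$ extend to $X$, and obtains a morphism $X\to Y$ from the generalised Castelnuovo-de Franchis theorem \cite{Ca}. This morphism shows that the flow of $v$ exists, over a fixed disk, on a Zariski open subset of a fiber. Finally the flow is extended by the theorem of Kobayashi and Ochiai \cite{KO}.

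Our main observation is that it suffices for the flow to exist \emph{almost everywhere}. Pull back a pluricanonical form by the flow and expand it in powers of $t$. The coefficients are rational forms, and a Cauchy estimate bounds the order of their poles uniformly. Hence the whole series lies in a finite dimensional space of rational forms, and the flow is a rational map. The algebraic construction of $X\to Y$ can therefore be omitted. All we need is a holomorphic first integral of $v$ over a disk, and this is given by the Albanese map of $X$, translated by a function of $t$. Apart from one variable complex analysis and ordinary differential equations, we use only generic base change, Sard's theorem and a desingularisation of $\sD$.

The vector field $v$, the normalisation $s_i(v)=0$ and the idea of trapping integral curves in the fibers of a map are taken from \cite{RZ}, although no result of that paper is assumed. For families of curves, non movable supporting divisors were studied in \cite{GA} by means of the Castelnuovo-de Franchis theorem, which was then replaced in \cite[Section 4]{BGN} by the Albanese map over a disk together with the Volumetric Theorem. The integrals $\int|\sigma|^{2/m}$ of pluricanonical forms go back to \cite{NS}, and their use to bound poles is classical; see \cite{KO,Sa}. Here we apply them to the Taylor coefficients of the flow, which allows an exceptional set that is not analytic.

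Section \ref{setting} fixes the notation and Section \ref{supported} constructs $v$ and its first integral. Section \ref{local} proves a local criterion for birationality, from which the Main Theorem is deduced in Section \ref{global}. Section \ref{examples} illustrates the criterion with two examples.

\section{Notation and Setting}\label{setting}
Throughout, $X$ and $B$ are smooth complex projective varieties of dimensions $n+1$ and $1$, and $f\colon X\to B$ is a semistable fibration whose general fiber is of general type. We fix an effective horizontal divisor $\sD$ such that $D_b$ is non movable and supports $\xi_b$ for general $b$. The Albanese map of $X$ is denoted by $a\colon X\to A$.

\subsection{Volume detecting subspaces}
Write $\Omega^1_{X,d}$ for the sheaf of closed holomorphic $1$-forms. The relative $1$-forms which have closed liftings locally over $B$ form a sheaf $\mD^1$, defined by
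\begin{equation}\label{D1}
0\to\omega_B\to f_*\Omega^1_{X,d}\to\mD^1\to0.
\end{equation}

\begin{defn}[{\cite[Definition 5.1]{RZ}}]\label{volume}
A subspace $U\subset H^0(B,\mD^1)$ with basis $\eta_1,\dots,\eta_{k+1}$, $0<k\le n$, is \emph{volume detecting} if, on the general fiber, $\eta_1\wedge\dots\wedge\eta_{k+1}=0$ and the $k+1$ forms
$\omega_i:=\eta_1\wedge\dots\wedge\widehat{\eta_i}\wedge\dots\wedge\eta_{k+1}$
are linearly independent.
\end{defn}

The last condition is equivalent to the injectivity of the sheaf map $\bigwedge^kU\otimes\sO_B\to f_*\Omega^k_{X/B}(\log)$, which is how it is stated in \cite{RZ}. We fix such a $U$.

\subsection{The general fibers}
Choose a nonempty Zariski open set $B^0\subset B$ over which $f$ is smooth, and put $X^0:=f^{-1}(B^0)$. After shrinking $B^0$, there are $m>0$ and $\sigma_0,\dots,\sigma_N\in H^0(X^0,\omega_{X/B}^{\otimes m})$ such that, for every $b\in B^0$:
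\begin{itemize}
\item[(a)] $D_b$ is non movable and supports $\xi_b$;
\item[(b)] $R^1f_*(T_{X/B}(\sD))$ is free near $b$, with fiber $H^1(X_b,T_{X_b}(D_b))$;
\item[(c)] $\omega_1,\dots,\omega_{k+1}$ are linearly independent on $X_b$;
\item[(d)] $[\sigma_0:\dots:\sigma_N]$ maps $X_b$ birationally onto its image in $\mP^N$.
\end{itemize}
Indeed (b) is generic base change, and (d) is obtained by spreading out a birational pluricanonical map of the generic fiber.

Around an arbitrary point $0\in B^0$ we take a coordinate disk $\Delta'=\{|t|<2\}\subset B^0$, and we set $\Delta:=\{|t|<1\}$ and $\sX:=f^{-1}(\Delta')$.

\section{Supported deformations and first integrals}\label{supported}
The two parts of condition (a) give, respectively, a vector field and a map which is constant along it; for the former, cf.\ \cite[Proposition 3.5]{RZ}.

\begin{prop}\label{field}
There exist $v\in H^0(\sX,T_X(\sD))$ with $df(v)=\frac{\partial}{\partial t}$ and a holomorphic map $c\colon\Delta'\to A$ such that
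$$h:=a-c\circ f\colon\sX\to A$$
satisfies $dh(v)=0$.
\end{prop}
\begin{proof}
Consider on $\sX$ the exact sequence
$$0\to T_{X/B}(\sD)\to T_X(\sD)\to (f^*T_B)(\sD)\to0.$$
The obstruction to lifting $\frac{\partial}{\partial t}$ lies in $H^1(\sX,T_{X/B}(\sD))$, which equals $H^0(\Delta',R^1f_*(T_{X/B}(\sD)))$ because $\Delta'$ is Stein. Its value at $b$ is the image of $\xi_b$ in $H^1(X_b,T_{X_b}(D_b))$. By (a) and (b) the obstruction vanishes, so $v$ exists.

Since $T_A$ is trivial, $da(v)$ is a meromorphic function on $\sX$ with values in $T_0A$ and poles bounded by $\sD$. It is constant on each fiber, since $D_b$ is non movable. Hence it is a holomorphic function of $t$, and we take for $c$ the image in $A$ of a primitive of this function.
\end{proof}

\section{First integrals imply birational fibers}\label{local}
This section is local over the base, and does not use that $A$ is a torus.

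\begin{thm}\label{criterion}
Let $f\colon\sX\to\Delta'$ be a smooth projective family with relative $m$-canonical forms $\sigma_0,\dots,\sigma_N$ satisfying \textup{(d)} on each fiber. Let $\sD$ be an effective divisor containing no fiber, and $v$ a meromorphic lifting of $\frac{\partial}{\partial t}$ which is holomorphic outside $\sD$. Suppose that there are a holomorphic map $h\colon\sX\to A$ to a complex manifold and a holomorphic $k$-form $\theta$ on $A$ such that
$$dh(v)=0,\qquad (h^*\theta)_{|\sD}=0,\qquad (h^*\theta)_{|X_0}\neq0.$$
Then $X_t$ is birational to $X_0$ for every $t\in\Delta$.
\end{thm}

Here restriction to $\sD$ means pullback to the smooth locus of its support. The proof consists of two lemmas.

\subsection{The flow}
The set $h(\sD\cap f^{-1}(\overline\Delta))$ is compact, so
$$X_0^*:=\{x\in X_0\mid h(x)\notin h(\sD\cap f^{-1}(\overline\Delta))\}$$
is an open subset of $X_0\setminus D_0$.

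\begin{lem}\label{flow}
The set $X_0^*$ has full measure in $X_0$. The flow of $v$ defines open embeddings $\varphi_t\colon X_0^*\to X_t\setminus D_t$, which are holomorphic in $(t,x)\in\Delta\times X_0^*$.
\end{lem}
\begin{proof}
Let $\nu\colon\widetilde\sD\to\sX$ be a desingularisation of the support of $\sD$, so that $\nu^*h^*\theta=0$. The analytic set
$$R:=\{(x,y)\in X_0\times\widetilde\sD\mid h(x)=h(\nu(y))\}$$
is a countable union of complex manifolds. On each of them the two projections $p,q$ satisfy $p^*h^*\theta=q^*\nu^*h^*\theta=0$. As $(h^*\theta)_{|X_0}$ vanishes on no nonempty open set, $p$ is nowhere a submersion on these manifolds. By Sard's theorem $p(R)$ has measure zero, and it contains $X_0\setminus X_0^*$.

For $x\in X_0^*$, the set $K:=h^{-1}(h(x))\cap f^{-1}(\overline\Delta)$ is compact and disjoint from $\sD$. Hence there is $\varepsilon>0$ such that every integral curve of $v$ starting in $K$ exists, in $\sX\setminus\sD$, for complex times of modulus less than $\varepsilon$. If the integral curve starting at $x$ is defined for $|t|<r$, with $r\le1$, then it stays in $K$, because $dh(v)=0$ and $df(v)=\frac{\partial}{\partial t}$. It therefore extends to $|t|<r+\varepsilon$. So it is defined on all of $\Delta$. Uniqueness of solutions and holomorphic dependence on initial conditions give the remaining assertions.
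\end{proof}

\subsection{Pluricanonical forms}
An $m$-canonical form $\tau$ on a fiber defines a measure $|\tau|^{2/m}$: if locally $\tau=g\,(dx_1\wedge\dots\wedge dx_n)^{\otimes m}$, it is $|g|^{2/m}$ times the Lebesgue measure. Consider the finite dimensional space of rational forms
$$V:=H^0(X_0,\omega_{X_0}^{\otimes m}(mD_0)).$$

\begin{lem}\label{key}
For every $\sigma\in H^0(\sX,\omega_{\sX/\Delta'}^{\otimes m})$ and every $t\in\Delta$, the form $\varphi_t^*\sigma$ is the restriction to $X_0^*$ of an element of $V$.
\end{lem}
\begin{proof}
On $\Delta\times X_0^*$ we have a convergent expansion
\begin{equation}\label{taylor}
\varphi_t^*\sigma=\sum_{j\ge0}\tau_jt^j,\qquad \tau_j=\frac1{j!}(L_v^j\sigma)_{|X_0}.
\end{equation}
Here $L_v$ is the Lie derivative: if $v=\frac{\partial}{\partial t}+\sum v_i\frac{\partial}{\partial x_i}$, it acts on the local coefficient $g$ of $\sigma$ by $g\mapsto v(g)+mg\sum\frac{\partial v_i}{\partial x_i}$. Thus each $\tau_j$ is a meromorphic form on the whole of $X_0$, with poles only along $D_0$. We bound the order of these poles.

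Since $\varphi_t$ is an open embedding, for $t\in\Delta$ we have
$$\int_{X_0^*}|\varphi_t^*\sigma|^{2/m}\le M:=\max_{b\in\overline\Delta}\int_{X_b}|\sigma|^{2/m}<\infty.$$
For a holomorphic function $F=\sum F_jt^j$ on $\Delta$, Cauchy's estimate and the mean value inequality for the subharmonic function $|F|^{2/m}$ give
$$|F_j|^{2/m}\le 4^{j/m}\max_{|t|=1/2}|F(t)|^{2/m}\le 4^{j/m}\,\frac4\pi\int_\Delta|F|^{2/m}.$$
Apply this to (\ref{taylor}) at each point of $X_0^*$ and integrate. Since $X_0^*$ has full measure, Fubini's theorem yields
$$\int_{X_0}|\tau_j|^{2/m}\le 4^{1+j/m}M<\infty.$$
The function $|z|^{-2}$ is not integrable near $0\in\mathbb{C}$, so $\tau_j$ has a pole of order less than $m$ along each component of $D_0$. Hence $\tau_j\in V$ for all $j$. The partial sums of (\ref{taylor}) therefore lie in $V$, and so does their limit, because a finite dimensional space of forms on $X_0^*$ is closed under pointwise convergence.
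\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Fix $t\in\Delta$. By (d), the map $\psi:=[\sigma_0:\dots:\sigma_N]$ on $X_t$ is birational onto its image, and by Lemma \ref{key}, $\psi\circ\varphi_t$ is the restriction of a rational map on $X_0$. Composing with $\psi^{-1}$, we obtain a dominant rational map $\rho\colon X_0\dashrightarrow X_t$ which agrees with $\varphi_t$, and so is injective, outside a set of measure zero. If $\rho$ had degree greater than one, it would map two disjoint open sets biholomorphically onto the same nonempty open set. Almost every point of the latter would then have two preimages under $\varphi_t$, which is impossible. So $\rho$ is birational.
\end{proof}

\section{Supported deformations imply birational fibers}\label{global}
We return to the setting of Section \ref{setting}, with $v$ and $h$ as in Proposition \ref{field}. It remains to find the form $\theta$.

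\subsection{The foliation}
First we note, as in \cite{RZ2}, that each $\eta_i$ lifts to a holomorphic $1$-form on $X$. By (\ref{D1}), it is enough that $H^1(B,\omega_B)\to H^1(B,f_*\Omega^1_{X,d})$ be injective. Its composition with the natural map to $H^1(X,\Omega^1_X)$ is $f^*$, which sends the class of a point, a generator, to the nonzero class of a fiber. Thus $\eta_i$ is induced by $a^*\alpha_i$ for some $\alpha_i\in H^0(A,\Omega^1_A)$.

The next statement corresponds to \cite[Proposition 5.3 and Lemma 5.6]{RZ}.

\begin{prop}\label{forms}
The forms $s_i:=h^*\alpha_i$ are the unique closed liftings of the $\eta_i$ to $\sX$ such that $s_1\wedge\dots\wedge s_{k+1}=0$.
\end{prop}
\begin{proof}
The form $s_i=a^*\alpha_i-f^*c^*\alpha_i$ is a closed lifting of $\eta_i$, and $s_i(v)=0$. By (\ref{D1}), the closed liftings of $\eta_i$ are the forms $s_i+g_i(t)dt$. Since $v$ is transverse to the fibers outside $\sD$, a form on $\sX$ is zero if and only if both it and its contraction with $v$ restrict to zero on the fibers. For $\bigwedge_i(s_i+g_i(t)dt)$ these two restrictions are
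$$\eta_1\wedge\dots\wedge\eta_{k+1}=0\qquad\text{and}\qquad\sum_i(-1)^{i-1}g_i(t)\,\omega_i.$$
By (c), the second one is zero if and only if all the $g_i$ are zero.
\end{proof}

By uniqueness, the $s_i$ obtained over different disks glue to forms on $X^0$. We set
$$\sF:=\ker\bigl((s_1,\dots,s_{k+1})\colon T_{X^0}\to\sO_{X^0}^{\oplus(k+1)}\bigr).$$
This sheaf has rank $n+1-k$, because $s_1\wedge\dots\wedge s_{k+1}=0$ while $s_1\wedge\dots\wedge s_k$ restricts to $\omega_{k+1}\ne0$ on the fibers. The divisor $\sD$ is \emph{invariant} under $\sF$ if the local sections of $\sF$ preserve its ideal. In that case they are tangent to each of its components, whatever the multiplicities.

\begin{rmk}
This is the foliation of \cite[Subsection 5.2]{RZ}, restricted to $X^0$. It is also described there as $T_{X/Y}$, for a morphism onto a $k$-dimensional variety $Y$ from which the $s_i$ are pulled back. For any such morphism, $T_{X/Y}\subset\sF$ are saturated subsheaves of $T_{X^0}$ of the same rank, so the two descriptions agree.
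\end{rmk}

\subsection{Main Result}

\begin{thm}[Main Theorem]\label{main}
In the setting of Section \ref{setting}, suppose that $\sD$ is invariant under $\sF$. Then all the fibers $X_b$, $b\in B^0$, are birational.
\end{thm}
\begin{proof}
Put $\theta:=\alpha_1\wedge\dots\wedge\alpha_k$, so that $h^*\theta=s_1\wedge\dots\wedge s_k$. Its restriction to $X_0$ is $\omega_{k+1}$, which is nonzero by (c).

The quotient $T_{X^0}/\sF$ is torsion free, so $\sF$ is a subbundle of $T_{X^0}$ outside a subset of codimension at least two. By invariance, at a general point $x$ of any component of $\sD$, the $n$-dimensional tangent space of that component contains the fiber of $\sF$ at $x$. This fiber has dimension $n+1-k$ and is annihilated by all the $s_i$. Hence the restrictions of the $s_i$ to the tangent space span a space of dimension at most $k-1$, and $(h^*\theta)_{|\sD}=0$.

Theorem \ref{criterion} now shows that $X_t$ is birational to $X_0$ for all $t\in\Delta$. The point $0\in B^0$ was arbitrary, so the birational class of $X_b$ is locally constant on $B^0$. Since $B^0$ is connected, it is constant.
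\end{proof}

\section{Examples}\label{examples}
The first example shows how the bound on the poles in Lemma \ref{key} fails when a set of integral curves of positive measure reaches $\sD$.

\begin{expl}
In local coordinates $t,x$, let $\sD=\{x=0\}$ and $v=\frac{\partial}{\partial t}+\frac1x\frac{\partial}{\partial x}$, as in \cite[Example 6.1]{RZ}. The integral curve starting at $x$ reaches $\sD$ at time $-x^2/2$. For small $t$ we have $\varphi_t^*dx=(1+2t/x^2)^{-1/2}dx$, and the coefficient of $t^j$ has a pole of order $2j$.
\end{expl}

The second example shows that the set discarded in Lemma \ref{flow} need not be analytic.

\begin{expl}
Let $S$ be a smooth projective surface with very ample canonical bundle and $\gamma\colon\Delta'\to S$ a holomorphic map with Zariski dense image. Let $\sX$ be the blow-up of $S\times\Delta'$ along the graph of $\gamma$, with exceptional divisor $\sD$, and let $v$ be induced by the product field $\frac{\partial}{\partial t}$. Theorem \ref{criterion} applies to the projection $h\colon\sX\to S$ and any nonzero holomorphic $2$-form $\theta$ on $S$. Here $X_0\setminus X_0^*$ is the preimage of $\gamma(\overline\Delta)$. It has measure zero, but it is Zariski dense in $X_0$.
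\end{expl}

\end{document}
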